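\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\alph*)},nosep}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dist}{dist}
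\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RM}{RM}

\title{Exact screening, area laws and optimal code bounds\\
for gapped commuting long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Commuting interactions that decay as \(r^{-\alpha}\) are a natural candidate for realizing efficient quantum codes in Euclidean space.
We show that a spectral gap \(g\) forces their ground states to behave like those of a finite-range model.
For few-body terms and a unique or locally indistinguishable ground state, correlations between regions of any size vanish identically beyond a distance of order \(g^{-1/\alpha}\).
This holds for every \(\alpha>0\) and in every dimension \(D\).
As applications, we prove an area law, construct a gapped finite-range parent Hamiltonian, and extend the Bravyi-Poulin-Terhal bound with the optimal dependence on the gap.
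In particular, no uniformly gapped Hamiltonian of this kind has a good code as its ground space.
For terms acting on arbitrarily many sites, the area law and, up to logarithms, the code bounds hold for \(\alpha>\max\{D,2D-2\}\).
Both fail polynomially for every \(\alpha<D\).
Hence the threshold is \(\alpha=D\) in one and two dimensions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A spectral gap turns locality of a Hamiltonian into locality of its ground states.
The standard example is decay of correlations~\cite{HK,NS}.
Two deeper manifestations are the area law for the entanglement entropy~\cite{Hastings} and the limits on how much quantum information a ground space can protect~\cite{BT,BPT}.
We study all three for Hamiltonians
\begin{equation*}
    H=\sum_{Z\subset\Lambda}\Psi(Z)
    \qquad\text{with}\qquad
    [\Psi(Z),\Psi(Z')]=0\quad\text{for all }Z,Z'\subset\Lambda,
\end{equation*}
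in which the total coupling between two sites at distance \(r\) is at most of order \(r^{-\alpha}\).

Lemm and Wessel~\cite{LW} proved that such commuting long-range interactions satisfy a Lieb-Robinson bound of the form \(\abs t\,r^{-\alpha}\) for every \(\alpha>0\), and that this is sharp.
For a unique ground state \(\omega\) with gap \(g\), and observables \(A\), \(B\) on sets \(X\), \(Y\) at distance \(r\), they deduced
\begin{equation}
    \label{eq:LW}
    \abs{\omega(AB)-\omega(A)\omega(B)}
    \lesssim
    \norm A\,\norm B\,\abs X\,\abs Y\,(1+g^{-1})\,r^{-\alpha}\ln(1+r).
\end{equation}
Their work was motivated by quantum error correction.
If a commuting projector Hamiltonian of \emph{finite range} on \(n=L^D\) sites encodes \(k\) qudits with code distance \(d\), then~\cite{BT,BPT}
\begin{equation}
    \label{eq:BPT}
    d\lesssim L^{D-1}
    \qquad\text{and}\qquad
    k\,d^{2/(D-1)}\lesssim n .
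\end{equation}
We call these the Bravyi-Poulin-Terhal (BPT) bounds.
Good codes, which have \(k,d\sim n\), exist with checks of bounded weight~\cite{PK}, but their Euclidean embeddings need long-range checks.
This raises the question that we address here:
\emph{can commuting power-law interactions beat~\eqref{eq:BPT} while keeping a spectral gap?}

An estimate like~\eqref{eq:LW} cannot decide this.
It deteriorates with the size of the regions, and it controls only product observables.
The area law and~\eqref{eq:BPT} concern the full joint state of large regions.

\subsection{Exact screening}

Let \(P\) be the ground state projection.
Suppose that each term acts on at most \(w\) sites, and that no observable on \(w\) sites distinguishes the ground states.
The second condition is automatic for a unique ground state.
Our main result, Theorem~\ref{thm:few}, gives a length \(R\sim g^{-1/\alpha}\) such that
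\begin{equation}
    \label{eq:intro-screening}
    PABP=PAPBP
    \qquad\text{whenever}\qquad
    \dist(X,Y)>R .
\end{equation}
We call this \emph{screening}.
It strengthens~\eqref{eq:LW} in two ways.
\begin{enumerate}[label=(\roman*)]
    \item The power-law tail is absent: the correlations are zero.
    \item The length \(R\) does not depend on \(X\) and \(Y\).
    They may be two half-spaces, between which the total coupling diverges with the system size.
\end{enumerate}
The interaction need not be summable.
The theorem also has a dynamical part: an excitation created on a ground state stays within distance \(R\) of its origin for all times.

The mechanism is easiest to see for a Pauli check \(S_1\otimes S_2\) whose two factors are far apart.
Another check can anticommute with \(S_1\) only if it overlaps both factors.
All such checks together are weaker than the gap, so \(S_1\) preserves the ground space.
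Since it has small weight, it is itself a stabilizer up to a sign.
In general we cut each long term in this way, and we order the cuts so that they do not interfere with each other.

\subsection{Further results}

Table~\ref{tab} summarizes the consequences of screening.

\begin{table}[ht]
\centering
\caption{Results for commuting interactions with a gap independent of the system size.}
\label{tab}
\smallskip
\begin{tabular}{llll}
\toprule
terms & decay & area law & BPT bounds\\
\midrule
few-body & any \(\alpha>0\) & holds for all regions & hold\\
many-body & \(\alpha>\max\{D,2D-2\}\) & holds for cubes & hold up to logarithms\\
many-body & \(\alpha<D\) & fails polynomially & fail polynomially\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Area laws}

For general gapped Hamiltonians of finite range, the area law is known in one dimension~\cite{Hastings} and, since recently, in two~\cite{OpenAI}.
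For power-law interactions, it was proved for few-body chains with \(\alpha>2\)~\cite{KS}, and it is preserved along gapped paths if \(\alpha>2D+2\)~\cite{GFBG}.
Entanglement bounds for Kac-normalized interactions with \(\alpha<D\) are given in~\cite{KK}.
For commuting few-body interactions, Theorem~\ref{thm:area} gives the area law in all dimensions and for all \(\alpha>0\), without normalization and without a gapped path.

\subsubsection{Rate, distance and gap}

For few-body interactions of unit strength and \(g\le1\), Theorem~\ref{thm:code-few} states
\begin{equation}
    \label{eq:intro-tradeoff}
    d\lesssim g^{-1/\alpha}L^{D-1}
    \qquad\text{and}\qquad
    k\,d^{2/(D-1)}\lesssim g^{-\frac{2D}{\alpha(D-1)}}\,n .
\end{equation}
Both powers of \(g\) are optimal.
A good code therefore has \(g\lesssim L^{-\alpha}\).
This is the gap obtained by embedding the code arbitrarily and giving every check the strength \(L^{-\alpha}\).
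No use of redundant, frustrated or non-Pauli commuting terms improves on it.

\subsubsection{A threshold for many-body interactions}

The interaction norm used in~\cite{LW} allows terms on arbitrarily many sites, and then the answer depends on \(\alpha\).
For \(\alpha>\max\{D,2D-2\}\), a region of diameter \(\ell\) is screened at a distance \(\ell^\theta\) with \(\theta<1\).
A multiscale argument then recovers the area law and, up to logarithms, the BPT bounds.
For every \(\alpha<D\), we construct gapped stabilizer Hamiltonians of bounded strength per site with \(k\ge n^{1-\varepsilon}\) and \(d\ge\sqrt n\).
The two ranges meet for \(D=1,2\).
For \(D\ge3\), we do not determine the threshold within \([D,2D-2]\).

\subsection{Relation to earlier bounds on quantum codes}

The BPT bounds have been extended in several directions.
Baspin and Krishna~\cite{BK}, Dai and Li~\cite{DL}, and Dai, Li and Tang~\cite{DLT} determined how many long checks, and of what length, are needed to exceed them.
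These results do not involve the strength of the checks, and a power-law Hamiltonian may contain terms of all lengths at every site.
Flammia, Haah, Kastoryano and Kim~\cite{FHKK} derived tradeoff bounds from the assumption that erasures can be corrected locally.
Screening of a correctable region is the exact form of their assumption, which we derive from the gap.
Cheng and Li~\cite{CL} proved \(kd^2\lesssim n\) for gapped finite-range Hamiltonians in two dimensions without commutativity, and asked for the tradeoff between \(k\), \(d\) and the gap.
The bounds~\eqref{eq:intro-tradeoff} answer the corresponding question for commuting few-body power-law interactions.

One might try to reduce our results to the finite-range case by discarding the long terms.
This fails for every \(\alpha\), because many weak terms can together be responsible for the gap.

\begin{example}[Weak couplings that cannot be discarded]
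\label{ex:lines}
Take two parallel ferromagnetic Ising chains of length \(N\) at distance \(r\) in \(\Z^2\).
Couple opposite spins ferromagnetically with strength \(r^{-\alpha}\), and let \(N\ge r^\alpha\).
Put a longitudinal field of strength one on all sites outside the first chain.
The ground state is unique and the gap is at least \(2\), for arbitrarily large \(r\).
Truncating the interaction at any range below \(r\) makes the ground state degenerate.
\end{example}

\section{Mathematical setup}
\label{sec:setup}

Let \(\Lambda\) be a finite connected graph with graph distance \(\dist\) and a Hilbert space \(\mathbb C^q\) at each site.
We write \(\alg_X\) for the operators supported in \(X\subset\Lambda\), and
\(X_r:=\{y\in\Lambda:\dist(y,X)\le r\}\).
Our main example is
\begin{equation*}
    \Lambda_L:=\{0,\dots,L-1\}^D,\qquad n:=L^D,
\end{equation*}
with the \(\ell^\infty\) distance.
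A \emph{cube of side \(\ell\)} is a translate of \(\Lambda_\ell\) in \(\Z^D\).

An interaction \(\Psi\) assigns a self-adjoint \(\Psi(Z)\in\alg_Z\) to each \(Z\subset\Lambda\).
It is \emph{commuting} if all its terms commute, and \emph{\(w\)-body} if \(\Psi(Z)=0\) for \(\abs Z>w\).
For a non-increasing function \(F>0\), put
\begin{equation*}
    \norm\Psi_F:=\max_{x\ne y}\ \sum_{Z\ni x,y}\frac{\norm{\Psi(Z)}}{F(\dist(x,y))},
    \qquad
    F_\alpha(r):=(1+r)^{-\alpha}.
\end{equation*}
This is the norm of~\cite{LW} without the diagonal \(x=y\), so we assume no bound on the total strength at a site.
The coupling between disjoint sets is
\begin{equation}
    \label{eq:kappa}
    \kappa(X,Y):=\sum_{\substack{Z\cap X\ne\emptyset\\Z\cap Y\neq\emptyset}}\norm{\Psi(Z)}
    \le\norm\Psi_F\sum_{x\in X}\sum_{y\in Y}F(\dist(x,y)).
\end{equation}

Let \(H=\sum_Z\Psi(Z)\) have lowest eigenvalue \(E_0\) with eigenprojection \(P\).
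We say that \(\Psi\) \emph{has gap \(g>0\)} if \(H-E_0\ge g(\unit-P)\).
Frustration is allowed.
We write \(\tau_t(A):=\e^{\I tH}A\e^{-\I tH}\) and \(\omega(A):=\Tr(PA)/\Tr P\).

\begin{definition}
A set \(X\subset\Lambda\) is \emph{correctable} if \(PAP=\omega(A)P\) for all \(A\in\alg_X\).
It is \emph{screened at distance \(R\)} if
\begin{equation*}
    PABP=PAPBP\qquad\text{for all }A\in\alg_X\text{ and }B\in\alg_{\Lambda\setminus X_R}.
\end{equation*}
\end{definition}

Correctability is the Knill-Laflamme condition~\cite{KL} for the erasure of \(X\), and it passes to subsets.
The ground space is a code with \(k:=\log_q\Tr P\) logical qudits.
Its distance \(d\) is the least size of a set that is not correctable.
For a unique ground state, all sets are correctable and \(d=\infty\).
Entropies are taken to base \(q\).

\section{Screening for commuting interactions}
\label{sec:screening}

We treat few-body and many-body interactions separately.

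\subsection{Few-body interactions}

The first theorem holds on any graph and for any decay function.

\begin{theorem}[Exact screening]
\label{thm:few}
Let \(\Psi\) be a commuting \(w\)-body interaction with gap \(g\), and let \(R\ge1\) be an integer with
\begin{equation}
    \label{eq:R}
    w^2\,\norm\Psi_F\,F(R/w)<2g .
\end{equation}
Then the following holds for every \(X\subset\Lambda\).
\begin{enumerate}
    \item If \(d>w\), or if \(X_R\) is correctable, then \(X\) is screened at distance \(R\).
    \item If \(d>w\), there are unitaries \(V_t\in\alg_{X_R}\) such that
    \(\tau_t(A)P=V_tAV_t^*P\) for all \(A\in\alg_X\) and all \(t\in\mathbb R\).
\end{enumerate}
\end{theorem}

For \(F=F_\alpha\), condition~\eqref{eq:R} holds as soon as \(R\ge w\,(w^2\norm\Psi_{F_\alpha}/g)^{1/\alpha}\).

\begin{remark}
Some form of indistinguishability is needed in (a).
In Example~\ref{ex:lines}, remove the field from the second chain, and let \(A\) and \(B\) flip all spins of the first and second chain, respectively.
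The gap is still at least \(2\), but \(PAP=0\) and \(PABP\ne0\).
\end{remark}

\subsection{Many-body interactions}

For regions of bounded size, no assumption on the terms or on the ground space is needed.
The next proposition shows that the left-hand side of~\eqref{eq:LW} is zero, up to a change of constant, whenever that bound is non-trivial.

\begin{proposition}
\label{prop:small}
Let \(\Psi\) be a commuting interaction with gap \(g\), and let \(X,Y\) be disjoint with \(4\norm\Psi_F\abs X\abs YF(\dist(X,Y))<g\).
Then \(PABP=PAPBP\) for all \(A\in\alg_X\) and \(B\in\alg_Y\).
\end{proposition}

The applications require screening at a distance much smaller than the diameter of the region.

\begin{theorem}[Screening for many-body interactions]
\label{thm:many}
Let \(\alpha>\max\{D,2D-2\}\) and \(J>0\).
There are \(\theta\in(\frac12,1)\) and \(\ell_0\in\mathbb N\), depending only on \(D\), \(\alpha\) and \(J\), with the following property.
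Let \(\Psi\) be a commuting interaction on \(\Lambda_L\) with gap \(g\) and \(\norm\Psi_{F_\alpha}\le Jg\), and let \(X_R\) be correctable.
Then \(X\) is screened at distance \(R\) in each of these cases:
\begin{enumerate}
    \item \(D=1\), \(X\) is an interval and \(R\ge\ell_0\);
    \item \(D\ge2\), \(X\) lies in a cube of side \(\ell\ge\ell_0\) and \(R\ge\ell^\theta\).
\end{enumerate}
\end{theorem}

\subsection{Proof of the screening theorems}

We start with a consequence of commutativity.
Let \(W\) be a sum of some of the terms of \(H\).
Then \(H':=H-W\) commutes with \(P\), and
\begin{equation}
    \label{eq:bands}
    \norm{(H'-E_0)P}\le\norm W,
    \qquad
    (H'-E_0)(\unit-P)\ge(g-\norm W)(\unit-P).
\end{equation}
In particular, \(P\) is a spectral projection of \(H'\) if \(\norm W<g/2\).

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let \(W\) be the sum of the terms meeting both \(X\) and \(Y\), so that \(\norm W<g/4\).
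By commutativity, only terms meeting \(X\) contribute to \(\e^{\I tH'}A\e^{-\I tH'}\), as in~\cite{LW}.
No such term of \(H'\) meets \(Y\), so this operator commutes with \(B\).
Write it as a finite sum \(\sum_\nu\e^{\I\nu t}A_\nu\) over distinct frequencies.
Then every \(A_\nu\) commutes with \(B\).
By~\eqref{eq:bands}, the operator \(A_-:=\sum_{\nu<-g/2}A_\nu\) satisfies \(PA_-=PA(\unit-P)\) and \(A_-P=0\).
Hence \(PA(\unit-P)BP=PBA_-P=0\).
\end{proof}

The next lemma cuts a single term.
It combines the gap with the operator Schmidt decomposition of commuting terms, which goes back to Bravyi and Vyalyi~\cite{BV}.

\begin{lemma}[Cutting a term]
\label{lem:cut}
Let \(\Psi\) be commuting with gap \(g\).
Let \(Z=Z_1\sqcup Z_2\), where \(\kappa(Z_1,Z_2)<g/2\) and \(Z_1\) is correctable.
Either part may be empty.
Then there is a self-adjoint \(h\in\alg_{Z_2}\) with \([h,P]=0\) such that
\begin{equation*}
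    \e^{\I t\Psi(Z)}BP=\e^{\I th}BP
    \qquad\text{for all }B\in\alg_{\Lambda\setminus Z_1}\text{ and }t\in\mathbb R .
\end{equation*}
\end{lemma}

\begin{proof}
Write \(\Psi(Z)=\sum_ia_i\otimes b_i\) with linearly independent \(a_i\in\alg_{Z_1}\) and linearly independent \(b_i\in\alg_{Z_2}\).
If \(Z'\cap Z_2=\emptyset\), then \(\Psi(Z')\) commutes with each \(b_i\).
It also commutes with each \(a_i\), because
\begin{equation*}
    0=[\Psi(Z'),\Psi(Z)]=\sum_i[\Psi(Z'),a_i]\otimes b_i .
\end{equation*}
The same conclusion holds if \(Z'\cap Z_1=\emptyset\).
Thus all \(a_i\) and \(b_i\) commute with \(H-W\), where \(W\) is the sum of the terms meeting both \(Z_1\) and \(Z_2\).
Since \(\norm W<g/2\), they commute with \(P\).

Correctability now gives \(a_iP=Pa_iP=\omega(a_i)P\).
The operator \(h:=\sum_i\omega(a_i)b_i\) commutes with \(P\).
It is self-adjoint because it is a partial expectation of \(\Psi(Z)\).
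For \(B\in\alg_{\Lambda\setminus Z_1}\) we have
\begin{equation*}
    \Psi(Z)BP=\sum_ib_iB\,a_iP=hBP .
\end{equation*}
Since \(hB\in\alg_{\Lambda\setminus Z_1}\), we can iterate this identity and sum the exponential series.
\end{proof}

Given \(X\subset\Lambda\) and an integer \(R\), we call \(Z\) \emph{cuttable} if
\begin{equation*}
    \kappa(Z\cap X_r,\,Z\setminus X_r)<g/2
    \qquad\text{for some }r\in\{0,\dots,R\}.
\end{equation*}
Sets disjoint from \(X\) are cuttable at \(r=0\), and subsets of \(X_R\) are cuttable at \(r=R\).
The following criterion places no restriction on the total strength of the cuttable terms.

\begin{proposition}[Screening criterion]
\label{prop:criterion}
Let \(\Psi\) be commuting with gap \(g\).
Assume that \(Z\cap X_R\) is correctable whenever \(\Psi(Z)\ne0\), and that the sum \(W\) of the non-cuttable terms satisfies \(\norm W<g/2\).
Then \(X\) is screened at distance \(R\).
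Moreover, there are unitaries \(V_t\in\alg_{\Lambda\setminus X}\) commuting with \(P\) such that
\begin{equation}
    \label{eq:Vt}
    \e^{\I t(H-W)}BP=V_tBP\qquad\text{for all }B\in\alg_{\Lambda\setminus X_R}.
\end{equation}
\end{proposition}

\begin{proof}
Choose a cutting radius for each non-zero cuttable term.
List these terms as \(\Psi(Z^1),\dots,\Psi(Z^m)\) so that the radii satisfy \(r_1\ge\dots\ge r_m\).
Let \(h_j\in\alg_{\Lambda\setminus X_{r_j}}\) be the operator given by Lemma~\ref{lem:cut} with \(Z_1=Z^j\cap X_{r_j}\).

The sets \(\Lambda\setminus X_{r_j}\) increase with \(j\) and contain \(\Lambda\setminus X_R\).
So for \(B\in\alg_{\Lambda\setminus X_R}\), the operator \(\e^{\I th_{j-1}}\cdots\e^{\I th_1}B\) is supported outside \(X_{r_j}\), and the lemma applies to it.
Since \(H':=H-W\) is the sum of the commuting terms \(\Psi(Z^j)\), we obtain~\eqref{eq:Vt} with \(V_t:=\e^{\I th_m}\cdots\e^{\I th_1}\).

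Taking \(B=\unit\) gives \(V_tP=\e^{\I tH'}P\).
Moreover, \(V_t\) commutes with \(P\) and with every \(A\in\alg_X\).
Therefore
\begin{equation*}
    PA\,\e^{\I tH'}BP=V_t\,PABP=\e^{\I tH'}PABP .
\end{equation*}
By~\eqref{eq:bands}, \(P\) is a function of \(H'\), and hence a finite linear combination of the operators \(\e^{\I tH'}\).
Taking this combination on both sides gives \(PAPBP=PABP\).
\end{proof}

It remains to estimate the non-cuttable terms.
We may assume \(X\ne\emptyset\).
We write \(t_x:=\dist(x,X)\), so that \(\dist(x,y)\ge\abs{t_x-t_y}\).

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let \(\abs Z\le w\), and let \(Z\) meet both \(X\) and \(\Lambda\setminus X_R\).
The values \(t_x\), \(x\in Z\), include \(0\) and a number larger than \(R\).
So there are consecutive values \(r<r'\) with \(r\le R\) and \(r'-r\ge R/w\).
By~\eqref{eq:kappa} and~\eqref{eq:R},
\begin{equation*}
    \kappa(Z\cap X_r,Z\setminus X_r)\le\tfrac14w^2\norm\Psi_FF(R/w)<g/2 .
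\end{equation*}
Thus \(W=0\), and Proposition~\ref{prop:criterion} gives (a).

For (b), apply~\eqref{eq:Vt} to the set \(\Lambda\setminus X_R\), whose \(R\)-neighbourhood avoids \(X\).
This gives \(V_t\in\alg_{X_R}\) with \(\e^{\I tH}AP=V_tAP\) for all \(A\in\alg_X\).
In particular \(V_tP=\e^{\I tE_0}P\), and so
\(\tau_t(A)P=\e^{-\I tE_0}V_tAP=V_tAV_t^*P\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The idea is that a non-cuttable term contains many distant pairs of sites, and each pair counts towards \(\norm\Psi_{F_\alpha}\).

If \(D=1\), we decrease \(\alpha\) if necessary so that \(1<\alpha<2\).
If \(D\ge2\), then \(\alpha>2\).
Put \(\beta:=\min\{\alpha,2\}\) and \(F_{xy}:=F_\alpha(\dist(x,y))\).
Constants \(c,C>0\) depend only on \(D\), \(\alpha\) and \(J\).
We first take \(R=7\rho\) with \(\rho\in\mathbb N\).
By~\eqref{eq:kappa}, a non-cuttable \(Z\) satisfies
\begin{equation}
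    \label{eq:uncut}
    \sum_{\substack{x,y\in Z\\t_x\le r<t_y}}F_{xy}\ge\frac1{2J}
    \qquad\text{for all }r\in\{0,\dots,R\}.
\end{equation}
Let \(\mathcal P:=\{(x,y):t_x\le R,\ t_y>t_x+\rho\}\).
We say that a non-cuttable \(Z\) is of type~I if \(\sum_{\mathcal P\cap(Z\times Z)}F_{xy}\ge1/(4J)\), and of type~II otherwise.
Exchanging the order of summation gives
\begin{equation}
    \label{eq:typeI}
    \sum_{Z\text{ of type I}}\norm{\Psi(Z)}\le4J^2g\sum_{(x,y)\in\mathcal P}F_{xy}^2 .
\end{equation}

Let \(Z\) be of type~II.
For every \(r\), the pairs with \(t_y-t_x\le\rho\) contribute at least \(1/(4J)\) to~\eqref{eq:uncut}.
Put
\begin{equation*}
    Z^-:=\{x\in Z:0<t_x\le3\rho\},
    \qquad
    Z^+:=\{x\in Z:4\rho<t_x\le7\rho\}.
\end{equation*}
For \(\rho<r\le2\rho\), both sites of such a pair lie in \(Z^-\), and their distance is at least \(\max\{\abs{t_x-r},\abs{t_y-r}\}\).
Hence
\begin{equation*}
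    \frac1{4J}\le\Bigl(\sum_{x\in Z^-}(1+\abs{t_x-r})^{-\alpha/2}\Bigr)^2 .
\end{equation*}
Taking square roots and summing over these \(\rho\) values of \(r\) yields
\begin{equation*}
    c\rho\le\abs{Z^-}\sum_{\abs s\le2\rho}(1+\abs s)^{-\alpha/2}\le C\abs{Z^-}\rho^{1-\beta/2}.
\end{equation*}
The radii \(5\rho<r\le6\rho\) give the same bound for \(Z^+\).
Thus \(Z^-\times Z^+\) contains at least \(c\rho^\beta\) pairs, each at distance greater than \(\rho\).
Using \(\alpha>D\), we obtain
\begin{equation}
    \label{eq:typeII}
    \sum_{Z\text{ of type II}}\norm{\Psi(Z)}
    \le Cg\rho^{-\beta}\sum_{x\in X_R\setminus X}\ \sum_{y:\,\dist(x,y)>\rho}F_{xy}
    \le Cg\,\abs{X_R\setminus X}\,\rho^{D-\alpha-\beta}.
\end{equation}

Let \(D=1\) and let \(X\) be an interval.
Then \(\abs{X_R\setminus X}\le14\rho\).
The pairs with \(x\in X\) contribute at most \(C\sum_{t>\rho}t^{1-2\alpha}\) to the sum in~\eqref{eq:typeI}, and the other pairs at most \(C\rho^{2-2\alpha}\).
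Hence \(\norm W\le Cg\rho^{2-2\alpha}\), which is less than \(g/2\) for a sufficiently large constant \(\rho\).

Let \(D\ge2\).
Then~\eqref{eq:typeI} and~\eqref{eq:typeII} give \(\norm W\le Cg\abs{X_R}\rho^{D-\alpha-2}\).
Since \(\alpha+2-D>D\), we can choose \(\theta\in(\frac12,1)\) with \(\theta(\alpha+2-D)>D\).
For \(\rho=\lfloor\ell^\theta/7\rfloor\) we have \(\abs{X_R}\le(3\ell)^D\), so \(\norm W<g/2\) for all large \(\ell\).

In both cases Proposition~\ref{prop:criterion} applies.
Increasing \(R\) strengthens the hypothesis of the theorem and weakens its conclusion, so the proof is complete.
\end{proof}

\subsection{Sharpness of the decay condition}
\label{sec:sharp}

For \(\alpha<D\), many-body terms can sustain a gap together with almost extensive entanglement.

\begin{theorem}
\label{thm:counter}
Let \(D\ge1\), \(0<\alpha<D\) and \(\varepsilon>0\).
There is a constant \(C\) such that, for arbitrarily large \(L\), there are two commuting qubit interactions on \(\Lambda_L\), each with gap \(1\) and
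\begin{equation*}
    \norm\Psi_{F_\alpha}\le C,
    \qquad
    \max_x\sum_{Z\ni x}\norm{\Psi(Z)}\le C,
\end{equation*}
with the following properties.
\begin{enumerate}
    \item The ground space of the first has \(k\ge n^{1-\varepsilon}\) and \(d\ge\sqrt n\).
    \item The second has a unique ground state, in which a cube \(Q\) of side at least \(L/C\) has entropy at least \(\abs Q^{1-\varepsilon}\).
\end{enumerate}
\end{theorem}

We concatenate a quantum Reed-Muller code~\cite{Steane} with itself.
Hamiltonians for concatenated codes were studied by Bacon~\cite{Bacon}.
To obtain power-law decay, we average each check over many equivalent representatives.

\begin{proof}
\emph{The inner code.}
Let \(h\) be a large multiple of \(D\), and put \(N:=4^h\), \(b:=N^{1/D}\) and \(p:=2^{-h}\).
Let \(\RM(r)\subset\F_2^N\) be the space of polynomial functions on \(\F_2^{2h}\) of degree at most \(r\).
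We use the standard facts that \(\RM(h-1)^\perp=\RM(h)\) and that non-zero elements of \(\RM(h)\) have weight at least \(2^h\)~\cite[Chapter~13]{MS}.
The quotient \(\cV:=\RM(h)/\RM(h-1)\) has dimension \(K:=\binom{2h}h\) and inherits a non-degenerate pairing.
We fix \(h\ge3\) so large that \(b^{D-\alpha}\ge4\) and \(K\ge N^{1-\varepsilon}\).

Let \(U\subset\F_2^{2h}\) be a subspace of dimension \(h\).
The indicator functions of its \(2^h\) cosets are products of \(h\) affine functions with fixed linear parts.
They therefore share one class \(v_U\in\cV\).
For uniformly random \(U\) and any \(v\in\cV\setminus\{0\}\),
\begin{equation}
    \label{eq:quarter}
    \Pr[\langle v_U,v\rangle=1]\ge1/4 .
\end{equation}
This is a form of the distance bound for Grassmann codes~\cite{Nogin}, and we recall a proof.
Represent \(v\) by a polynomial \(f\) of degree \(h\).
Its \(h\)-th finite difference \(T(u_1,\dots,u_h):=\sum_{s\in\F_2^h}f(\sum_is_iu_i)\) is a non-zero alternating multilinear form.
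For any such form, the map \(u\mapsto T(u,\cdot)\) has rank at least \(h\).
By induction on \(h\), \(T\) is non-zero on uniformly random arguments with probability at least \(\prod_{i=1}^h(1-2^{-i})>1/4\).
It vanishes on dependent arguments and equals \(\langle v_U,v\rangle\) on a basis of \(U\).
This proves~\eqref{eq:quarter}.
Contracting one tensor factor at a time gives, for independent \(U_1,\dots,U_j\),
\begin{equation}
    \label{eq:quarter-j}
    \Pr[\langle v_{U_j}\otimes\dots\otimes v_{U_1},u\rangle=1]\ge4^{-j}
    \qquad\text{for all }u\in\cV^{\otimes j}\setminus\{0\}.
\end{equation}

\emph{Concatenation.}
Let \(L=b^M\).
A block of level \(0\) is a site.
A block of level \(j\) is a cube of side \(b^j\) made of \(N\) blocks of level \(j-1\), which we index by \(\F_2^{2h}\).
On a block of level \(j\) we define spaces of binary vectors \(\cS_j\subset\cN_j\) with \(\cN_j/\cS_j\cong\cV^{\otimes j}\), starting from \(\cS_0=0\) and \(\cN_0=\F_2\).
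If all restrictions of a vector to the sub-blocks lie in \(\cN_{j-1}\), their classes form an element of \(\F_2^N\otimes\cV^{\otimes(j-1)}\).
Let \(\cS_j\) and \(\cN_j\) consist of those vectors for which this element lies in
\begin{equation*}
    \RM(h-1)\otimes\cV^{\otimes(j-1)}
    \qquad\text{and}\qquad
    \RM(h)\otimes\cV^{\otimes(j-1)},
\end{equation*}
respectively.
By induction, \(\cN_j=\cS_j^\perp\), the pairing on \(\cN_j/\cS_j\) is the tensor product pairing, and elements of \(\cN_j\setminus\cS_j\) have weight at least \(2^{hj}\).
Write \(\sigma^X_s\) and \(\sigma^Z_s\) for the Pauli strings supported on a binary vector \(s\).
The code stabilized by \(\sigma^X_s\) and \(\sigma^Z_s\), \(s\in\cS_M\), has \(k=K^M\ge n^{1-\varepsilon}\) and \(d\ge2^{hM}=\sqrt n\).

\emph{The Hamiltonian.}
Given \(U_1,\dots,U_j\), define a random vector \(f_j\in\cN_j\) as follows.
Put \(f_0=1\).
To obtain \(f_j\), choose a uniformly random coset of \(U_j\).
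Place independent copies of \(f_{j-1}\) on the sub-blocks indexed by this coset, and zero elsewhere.
All copies use the same \(U_1,\dots,U_{j-1}\).
The class of \(f_j\) is \(v_{U_j}\otimes\dots\otimes v_{U_1}\), and each site lies in its support with probability \(p^j\).

Fix a basis of \(\RM(h-1)\).
For a basis vector \(a\) and a block of level \(j\ge1\), define a random check \(s\in\cS_j\).
Choose \(U_1,\dots,U_{j-1}\) independently and uniformly, and place conditionally independent copies of \(f_{j-1}\) on the sub-blocks in the support of \(a\).
Set
\begin{equation*}
    H:=\sum_{j=1}^M4^j\sum_{\text{blocks of level }j}\ \sum_a
    \mathbb E\Bigl[\frac{\unit-\sigma^X_s}2+\frac{\unit-\sigma^Z_s}2\Bigr],
\end{equation*}
and let \(\Psi(Z)\) collect the contributions with \(\operatorname{supp}s=Z\).
All terms commute and annihilate the code.

\emph{The gap.}
The orthogonal complement of the code is spanned by its images under \(\sigma^X_e\sigma^Z_{e'}\) with \(e\notin\cN_M\) or \(e'\notin\cN_M\).
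On each image, \(H\) is a scalar.
By symmetry suppose \(e\notin\cN_M\), and take a block of least level \(j\) on which \(e\) does not lie in \(\cN_j\).
The restrictions of \(e\) to its sub-blocks define an element of \(\F_2^N\otimes\cV^{\otimes(j-1)}\), whose contraction with some basis vector \(a\) is non-zero.
By~\eqref{eq:quarter-j}, the corresponding check has \(\langle s,e\rangle=1\) with probability at least \(4^{1-j}\).
The energy is therefore at least \(1\).

\emph{The decay.}
A site lies in a given random check of level \(j\) with probability at most \(p^{j-1}\).
Since \(4p\le1/2\), the strength at a site is at most \(2N\sum_j4^jp^{j-1}\le C\).
Now let \(x\ne y\) have smallest common block of level \(i\), so that \(1+\dist(x,y)\le b^i\).
Only checks of level \(j\ge i\) can contain both sites.
For \(j>i\), the common block receives a copy of \(f_i\) with probability at most \(p^{j-1-i}\).
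Within that block, \(x\) and \(y\) belong to different sub-blocks, which are sampled independently given the subspaces.
This gives a further factor \(p^{2(i-1)}\), which is also the bound for \(j=i\).
Hence
\begin{equation*}
    \sum_{Z\ni x,y}\norm{\Psi(Z)}
    \le2N\sum_{j\ge i}4^jp^{j+i-3}
    \le C(4p^2)^i
    =C(4b^{-D})^i
    \le Cb^{-\alpha i}
    \le CF_\alpha(\dist(x,y)).
\end{equation*}
This proves (a).

\emph{A unique ground state.}
For (b), add the term \(4^M\,\mathbb E[(\unit-\sigma^Z_{f_M})/2]\), with uniformly random \(U_1,\dots,U_M\).
It satisfies the same decay estimates.
By~\eqref{eq:quarter-j}, it assigns energy at least \(1\) to every \(e\in\cN_M\setminus\cS_M\).
So the unique ground state is stabilized by \(\sigma^X_s\), \(s\in\cS_M\), and \(\sigma^Z_s\), \(s\in\cN_M\), and the gap is at least \(1\).
Let \(Q\) be a block of level \(M-1\).
Since \(\RM(h)\) has no element of weight one, the elements of \(\cN_M\) supported in \(Q\) are exactly those of \(\cS_{M-1}\).
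The entropy of \(Q\) in a stabilizer state is \(\abs Q\) minus the number of independent stabilizers supported in \(Q\).
Here it equals \(\abs Q-2\dim\cS_{M-1}=K^{M-1}\ge\abs Q^{1-\varepsilon}\).
\end{proof}

\section{Applications}
\label{sec:applications}

In this section, \(\Psi\) is a commuting interaction on \(\Lambda=\Lambda_L\) with gap \(g\).
We refer to two settings.
\begin{itemize}[nosep]
    \item In the \emph{few-body setting}, \(\Psi\) is \(w\)-body and the integer \(R\ge1\) satisfies~\eqref{eq:R}.
    \item In the \emph{many-body setting}, \(\alpha>\max\{D,2D-2\}\) and \(\norm\Psi_{F_\alpha}\le Jg\).
    Constants \(C\) then depend only on \(D\), \(\alpha\) and \(J\).
\end{itemize}

\subsection{Area law}

Let \(\partial X\) be the set of sites of \(X\) that have a neighbour in \(\Lambda\setminus X\).

\begin{theorem}[Area law]
\label{thm:area}
Assume that the ground state is unique.
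\begin{enumerate}
    \item In the few-body setting, its Schmidt rank across any \(X\subset\Lambda\) is at most \(q^{\abs{X_R\setminus X}}\).
    In particular, all R\'enyi entropies of \(X\) are at most \((2R+1)^D\abs{\partial X}\).
    \item In the many-body setting, every cube \(Q\subset\Lambda\) of side \(\ell\) has entropy \(S(Q)\le C\ell^{D-1}\).
\end{enumerate}
\end{theorem}

\subsection{Bounds on quantum codes}

\begin{theorem}[Tradeoff between rate, distance and gap]
\label{thm:code-few}
In the few-body setting, let \(k>0\).
Then
\begin{equation*}
    d\le4DR\,L^{D-1},
    \qquad\text{and, if }D\ge2,\qquad
    k\,d^{2/(D-1)}\le C_D\,R^{2D/(D-1)}\,n,
\end{equation*}
where \(C_D\) depends only on \(D\).
\end{theorem}

For \(F=F_\alpha\), this is~\eqref{eq:intro-tradeoff}.
More generally, the BPT bounds hold at constant gap for any \(F\) that tends to zero, however slowly.

\begin{remark}[Optimality]
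There are stabilizer codes of arbitrarily large length \(m\) with \(k,d\ge cm\), in which check weights and the number of checks per qubit are bounded~\cite{PK}.
Tile \(\Lambda_L\) by cubes of side \(r=\lceil m^{1/D}\rceil\).
Place one copy of the code in each cube, with checks of strength \(F_\alpha(r)\), and fix the unused qubits by a field.
Then \(\norm\Psi_{F_\alpha}\le C\) and \(g\ge F_\alpha(r)\), while \(k\ge c'n\) and \(d\ge c'r^D\).
This attains the second bound in~\eqref{eq:intro-tradeoff} up to a constant.
For \(L=r\) it also attains the first.
\end{remark}

\begin{theorem}[Code bounds for many-body interactions]
\label{thm:code-many}
In the many-body setting, let \(k>0\).
If \(D=1\), then \(d\le C\).
If \(D\ge2\), then
\begin{equation*}
    d\le CL^{D-1}\ln^C(2+L)
    \qquad\text{and}\qquad
    k\,d^{2/(D-1)}\le Cn\ln^C(2+d).
\end{equation*}
\end{theorem}

For power-law decay, both theorems extend to periodic boundary conditions with different constants.
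Indeed, the torus can be folded bijectively onto \(\Lambda_L\) so that distances at most double.

\subsection{A finite-range parent Hamiltonian}

Although the long terms cannot be discarded, they can be replaced.

\begin{theorem}
\label{thm:parent}
In the few-body setting, let \(d>w\).
There is a sum of projections \(\widetilde H\) with
\begin{equation*}
    \widetilde HP=0
    \qquad\text{and}\qquad
    \widetilde H\ge\unit-P,
\end{equation*}
such that each projection is supported in a cube of side \(2(Dw+1)R\), and each site belongs to \(Dw+1\) of these cubes.
\end{theorem}

The linear interpolation between \(H\) and \(g\widetilde H\) has ground state projection \(P\) and gap \(g\) throughout.
So commuting few-body long-range interactions produce no locally indistinguishable gapped ground spaces beyond those of finite-range frustration-free Hamiltonians.
We do not claim that the terms of \(\widetilde H\) commute.

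\section{Proofs of applications}
\label{sec:proofs}

\subsection{Entropic and geometric tools}

Let \(\Phi\) be a maximally entangled state between the ground space and a reference system \(E\).
All reduced states \(\varrho\), entropies and mutual informations in this section refer to \(\Phi\).
In particular, \(S(E)=k\).
Fix a set \(O\subset\Lambda\), and call \(Y\subset\Lambda\setminus O\) \emph{decoupled} if \(I(Y:OE)=0\).
For \(O=\emptyset\), a set is decoupled if and only if it is correctable.

The next lemma collects the entropic steps of~\cite{BPT,FHKK} in the form we need.

\begin{lemma}
\label{lem:rules}
In \textup{(a)--(c)}, let \(X\) be correctable and screened at distance \(R\).
\begin{enumerate}
    \item The rank of \(\varrho_X\) is at most \(q^{\abs{X_R\setminus X}}\).
    \item If \(Y\) is decoupled and \(X_R\cap(Y\cup O)=\emptyset\), then \(X\cup Y\) is decoupled.
    \item If \(Y\supset X_R\setminus X\) is correctable, then \(X\cup Y\) is correctable.
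    \item If \(\Lambda\setminus O=Y_1\sqcup Y_2\sqcup T\) with \(Y_1\) and \(Y_2\) decoupled, then \(S(OE)\le\abs T\).
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses give \(PABP=\omega(A)PBP\) for \(A\in\alg_X\) and \(B\in\alg_{\Lambda\setminus X_R}\).
Since \(P\Phi=\Phi\), it follows that
\begin{equation}
    \label{eq:product}
    \varrho_{X(\Lambda\setminus X_R)E}=\varrho_X\otimes\varrho_{(\Lambda\setminus X_R)E}.
\end{equation}
This state is purified by \(X_R\setminus X\), which gives (a).
In (b), equation~\eqref{eq:product} gives \(\varrho_{XYOE}=\varrho_X\otimes\varrho_Y\otimes\varrho_{OE}\).

For (c), we may assume \(X\cap Y=\emptyset\).
Put \(M:=\Lambda\setminus(X\cup Y)\subset\Lambda\setminus X_R\).
The chain rule, purity of \(\Phi\) and~\eqref{eq:product} give
\begin{equation*}
    I(XY:E)=I(X:E\,|\,Y)=I(X:E\,|\,M)\le I(X:ME)=0 .
\end{equation*}

For (d), purity and subadditivity give \(S(Y_1)+S(OE)=S(Y_2T)\le S(Y_2)+\abs T\).
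Add the same inequality with \(Y_1\) and \(Y_2\) exchanged.
\end{proof}

We call a subset of \(\Z^D\) correctable or decoupled if its intersection with \(\Lambda\) is.
A pair \((\rho,\rho')\) is \emph{admissible} if every \(X\subset\Lambda\) that lies in a cube of side \(\rho\), and for which \(X_{\rho'}\) is correctable, is screened at distance \(\rho'\).
A \emph{\(\rho\)-cell} is a cube \(\rho z+\Lambda_\rho\) with \(z\in\Z^D\).
The following version of the partition in~\cite{BPT} extends two given decoupled sets, so that it can be iterated.

\begin{lemma}[Refinement]
\label{lem:refine}
Let \(D\ge2\), and let \((\rho,\rho')\) be admissible with \(\rho/\rho'\ge2\) an integer.
Assume that all cubes of side \(\rho+2\rho'\) are correctable.
Let \(Y_1,Y_2,T\) be disjoint finite unions of \(\rho\)-cells, with \(Y_1,Y_2\) decoupled and \(\dist(T,O)>\rho'\).
Then their union has a partition \(Y_1'\sqcup Y_2'\sqcup T'\) into unions of \(\rho'\)-cells, with \(Y_1',Y_2'\) decoupled and
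\begin{equation*}
    \abs{T'}\le2D^2(\rho'/\rho)^2\,\abs T .
\end{equation*}
\end{lemma}

\begin{proof}
Call a coordinate \emph{marginal} if its residue modulo \(\rho\) lies in \([0,\rho')\cup[\rho-\rho',\rho)\).
Let \(T'\) consist of the points of \(T\) with at least two marginal coordinates.
A union bound over pairs of coordinates gives the stated size.
The rest of each cell of \(T\) consists of a core, with no marginal coordinate, and one plate along each face.

Give \(Y_1\) and \(Y_2\) the colours \(1\) and \(2\).
A plate facing a cell of \(Y_i\) receives the colour different from \(i\).
Two plates facing each other receive different colours.
All cores and all remaining plates receive colour \(1\).
Let \(Y_i'\) be the set of points of colour \(i\).

Let \(x\) be a newly coloured point, and let \(y\) be a point of another cell with \(\dist(x,y)\le\rho'\).
Then \(x\) lies in a plate, and \(y\) lies in the cell across the corresponding face, within the margin of that face.
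By construction, \(y\) does not have the colour of \(x\).
We can therefore add the points of colour \(i\) to \(Y_i\) one cell at a time.
Each added set has a correctable \(\rho'\)-neighbourhood, so it is screened at distance \(\rho'\).
Lemma~\ref{lem:rules}(b) shows that the union stays decoupled.
\end{proof}

In the many-body setting with \(D\ge2\), we use the following scales.
For a power of two \(\rho\), let \(\rho'\) be the least power of two with \(\rho'\ge\rho^\theta\).
By Theorem~\ref{thm:many}, there is a constant \(\lambda\) such that for all \(\rho\ge\lambda\), the pair \((\rho,\rho')\) is admissible and \(\rho'\le\rho^{(1+\theta)/2}\le\rho/2\).
Let \(\nu(\rho)\) be the number of steps \(\rho\mapsto\rho'\) needed to get below \(\lambda\).
Since \(\ln\rho\) decreases geometrically, for every fixed \(a\ge1\) we have
\begin{equation}
    \label{eq:steps}
    a^{\nu(\rho)}\le C\ln^C(2+\rho).
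\end{equation}
We only use values of \(a\) that are determined by \(D\).

\subsection{Proof of Theorem~\ref{thm:area}}

All sets are correctable and \(E\) is trivial.
Part (a) follows from Theorem~\ref{thm:few} and Lemma~\ref{lem:rules}(a).
For \(D=1\), part (b) follows in the same way from Theorem~\ref{thm:many}(a).

Let \(D\ge2\) and \(O=\Lambda\setminus Q\).
Choose a power of two \(\rho_0\ge\max\{\ell,\lambda\}\), and put \(\rho_{j+1}:=\rho_j'\) for \(j<\nu:=\nu(\rho_0)\).
Let \(G_j\) be the union of the \(\rho_j\)-cells whose \(\rho_j\)-neighbourhood in \(\Z^D\) lies in \(Q\).
Then
\begin{equation*}
    \emptyset=G_0\subset G_1\subset\dots\subset G_\nu
    \qquad\text{and}\qquad
    \abs{Q\setminus G_j}\le4D\rho_j\ell^{D-1}.
\end{equation*}
We inductively partition \(G_j\) into two decoupled sets and a remainder \(T_j\), all unions of \(\rho_j\)-cells.
To pass from \(j\) to \(j+1\), apply Lemma~\ref{lem:refine} and then add \(G_{j+1}\setminus G_j\) to the remainder.
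This gives
\begin{equation*}
    \abs{T_{j+1}}\le2D^2(\rho_{j+1}/\rho_j)^2\abs{T_j}+4D\rho_j\ell^{D-1}.
\end{equation*}
Solving the recursion and using \(\rho_\nu<\lambda\), \(\rho_{j+1}\ge\rho_j^\theta\) and~\eqref{eq:steps}, we find
\begin{equation*}
    \abs{T_\nu}
    \le4D\ell^{D-1}\sum_{j<\nu}(2D^2)^{\nu-j-1}\frac{\rho_\nu^2\,\rho_j}{\rho_{j+1}^2}
    \le C\ell^{D-1}\sum_{j<\nu}\rho_j^{1-2\theta}\ln^C(2+\rho_j).
\end{equation*}
The last sum is bounded, because \(\theta>\frac12\) and the \(\rho_j\) are distinct powers of two.
By Lemma~\ref{lem:rules}(d),
\(S(Q)=S(O)\le\abs{T_\nu}+\abs{Q\setminus G_\nu}\le C\ell^{D-1}\).
\qed

\subsection{Proof of Theorem~\ref{thm:code-few}}
\label{sec:proof-code-few}

Take \(O=\emptyset\).
Let \(\ell_*\ge0\) be the largest integer such that all cubes of side \(\ell_*\) are correctable.
Since \(k>0\), we have \(\ell_*<L\).
Let \(Q\) be a non-correctable cube of side \(\ell_*+1\).
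Remove its outer \(R+1\) layers to obtain a possibly empty cube \(Q'\).
The \(R\)-neighbourhood of \(Q'\) is correctable, so \(Q'\cap\Lambda\) is screened at distance \(R\) by Theorem~\ref{thm:few}.
By Lemma~\ref{lem:rules}(c), the set \(Q\setminus Q'\) is not correctable.
Therefore
\begin{equation}
    \label{eq:d-few}
    d\le\abs{Q\setminus Q'}\le4DR\,(\ell_*+1)^{D-1},
\end{equation}
which proves the first bound.

For \(D\ge2\), we claim that
\begin{equation}
    \label{eq:k-few}
    k\le C_D\,nR^2/(\ell_*+1)^2 .
\end{equation}
If \(\ell_*<6R\), this follows from \(k\le n\).
Otherwise put \(\rho'=R\) and \(\rho=R(\lfloor\ell_*/R\rfloor-2)\ge\ell_*/2\).
Apply Lemma~\ref{lem:refine} with \(Y_1=Y_2=\emptyset\) and with \(T\) the union of the \(\rho\)-cells meeting \(\Lambda\), so that \(\abs T\le2^Dn\).
Lemma~\ref{lem:rules}(d) gives \(k\le\abs{T'}\), which proves~\eqref{eq:k-few}.
Eliminating \(\ell_*\) from~\eqref{eq:d-few} and~\eqref{eq:k-few} gives the second bound.
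\qed

\subsection{Proof of Theorem~\ref{thm:code-many}}

For \(D=1\), the proof of~\eqref{eq:d-few} uses screening only for intervals, so it applies with \(R=\ell_0\).
Let \(D\ge2\), take \(O=\emptyset\), and define \(\ell_*\) as in Section~\ref{sec:proof-code-few}.
If \(\ell_*<3\), then \(d\le3^D\).
Both claims are trivial for bounded \(d\), so we assume \(\ell_*\ge3\) and \(d\ge3\).

The collar around a cube is now too thick to be counted directly.
We recover it in turn from the collars of smaller cubes.
A similar recursive thinning is used in~\cite{CL}.
Put \(a:=2D\,3^{D-1}\).
We claim that for every power of two \(\rho\le\ell_*/3\) and every cube \(Q\) of side \(\rho\), there is a set \(\Sigma(Q)\subset\Lambda\) with
\begin{equation*}
    \abs{\Sigma(Q)}\le\lambda\,a^{\nu(\rho)}\rho^{D-1},
\end{equation*}
such that \(Y\cup Q\) is correctable for every correctable \(Y\supset\Sigma(Q)\).

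For \(\rho<\lambda\), take \(\Sigma(Q)=Q\cap\Lambda\).
For \(\rho\ge\lambda\), the collar of width \(\rho'\) around \(Q\) is a union of at most \(a(\rho/\rho')^{D-1}\) cubes \(Q_i\) of side \(\rho'\).
Take \(\Sigma(Q):=\bigcup_i\Sigma(Q_i)\), which has the required size.
By induction, the \(Q_i\) can be added to \(Y\) one after another without losing correctability.
The \(\rho'\)-neighbourhood of \(Q\) is correctable since \(\rho+2\rho'\le\ell_*\), so \(Q\cap\Lambda\) is screened at distance \(\rho'\).
Lemma~\ref{lem:rules}(c) then allows us to add \(Q\).
This proves the claim.

Take the largest such \(\rho\).
A non-correctable cube of side \(\ell_*+1\le6\rho\) is covered by \(6^D\) cubes of side \(\rho\).
The union of their sets \(\Sigma\) cannot be correctable.
By~\eqref{eq:steps},
\begin{equation}
    \label{eq:d-many}
    d\le C\ell_*^{D-1}\ln^C(2+\ell_*),
\end{equation}
which proves the distance bound.

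Next let \(\ell:=\min\{\ell_*,d\}\), and let \(\rho\) be the largest power of two with \(3\rho\le\ell\).
Start with \(Y_1=Y_2=\emptyset\) and with \(T\) the union of the \(\rho\)-cells meeting \(\Lambda\).
Apply Lemma~\ref{lem:refine} until the scale drops below \(\lambda\).
Lemma~\ref{lem:rules}(d) and~\eqref{eq:steps} give
\begin{equation*}
    k\le(2D^2)^{\nu(\rho)}(\lambda/\rho)^2\,2^Dn\le Cn\,\ell^{-2}\ln^C(2+d).
\end{equation*}
If \(\ell=d\), this implies the claim because \(2/(D-1)\le2\).
If \(\ell=\ell_*<d\), combine it with~\eqref{eq:d-many}.
\qed

\subsection{Proof of Theorem~\ref{thm:parent}}

Each term commutes with \(P\) and has correctable support, so \(\Psi(Z)P=\omega(\Psi(Z))P\).
Let \(P_Z\) be the eigenprojection of \(\Psi(Z)\) for this eigenvalue.
The \(P_Z\) commute and dominate \(P\), and \(H=E_0\) on the range of their product.
Hence \(P=\prod_ZP_Z\).

Put \(\ell:=2(Dw+1)R\).
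For \(i=0,\dots,Dw\), let \(\mathcal Q_i\) be the partition of \(\Lambda\) into \(\ell\)-cells shifted by \(2Ri(1,\dots,1)\).
Let \(\Pi_Q\) be the support projection of \(\varrho_Q\), and set
\begin{equation*}
    \widetilde H:=\sum_{i=0}^{Dw}\ \sum_{Q\in\mathcal Q_i}(\unit-\Pi_Q).
\end{equation*}
Clearly \(\widetilde HP=0\).

The intervals \([2Ri-R,2Ri+R)\) are disjoint modulo \(\ell\), and the sites of a set \(Z\) with \(\abs Z\le w\) have at most \(Dw\) coordinates in total.
So there is an index \(i(Z)\) whose interval contains none of these coordinates.
The sets \(Z\cap Q\) with \(Q\in\mathcal Q_{i(Z)}\) are then at mutual distance greater than \(R\).
Theorem~\ref{thm:few}(a) gives \(\varrho_Z=\bigotimes_Q\varrho_{Z\cap Q}\).
Since \(P_Z\) dominates the support projection of \(\varrho_Z\), and \(\Pi_Q\le\Pi_{Z\cap Q}\), we get \(\prod_{Q\in\mathcal Q_{i(Z)}}\Pi_Q\le P_Z\).
Using the union bound for commuting projections in the first and last step,
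\begin{equation*}
    \widetilde H
    \ge\sum_i\Bigl(\unit-\prod_{Q\in\mathcal Q_i}\Pi_Q\Bigr)
    \ge\sum_i\Bigl(\unit-\prod_{Z:\,i(Z)=i}P_Z\Bigr)
    \ge\unit-P .
\end{equation*}
This completes the proof.
\qed

\section{Conclusions}

For commuting few-body interactions, the long-range tails seen in the sharp Lieb-Robinson bounds of~\cite{LW} leave no correlations in a gapped, locally indistinguishable ground space.
Such a ground space belongs to a gapped finite-range Hamiltonian and obeys the BPT bounds, however slowly the interaction decays.
To beat these bounds with commuting terms at a constant gap, one needs either couplings that do not decay or terms of unbounded weight.
The second route works for \(\alpha<D\).
In one and two dimensions, it gains at most logarithmic factors for \(\alpha>D\).

Several questions remain open.
For many-body terms we have not treated the range \(D\le\alpha\le\max\{D,2D-2\}\).
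In dimensions \(D\ge3\), our argument is limited by string-like terms, which may be non-cuttable although they contain only of order \(R\) sites.
We also do not know whether the logarithms in Theorem~\ref{thm:code-many} are necessary, or whether Theorem~\ref{thm:counter} can be improved to give good codes.
Finally, commutativity is essential to Lemma~\ref{lem:cut}, and our results say nothing about general gapped Hamiltonians in three or more dimensions.

\end{document}
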